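\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}} \def\C{\mathbb{C}} \def\k{\mathbf{k}}
\def\s{\sigma} \def\S{\Sigma} \def\e{\varepsilon} \def\d{\delta}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}\openup 1\jot
\title[The Range of the Index of Mixed Equilibria]{The Range of the Index of Mixed Equilibria: sharp growth and robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every integer is known to be the index of an isolated completely mixed equilibrium of some three-player game. Our main result determines, asymptotically, how large the game must be. With $N\geq 3$ players and $k+1$ strategies each, no index exceeds $(N-1)^{Nk}$ in absolute value, and every integer of absolute value up to $(N-1)^{(1-o(1))Nk}$ occurs, as $Nk\to\infty$. A second result is that an isolated completely mixed equilibrium can have index zero and still be payoff-robust, which answers a question of Pahl. We also extend O'Neill's theorem for games from indices $\pm1$ to arbitrary integers when there are at least three players.
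\end{abstract}

\maketitle

\section{Introduction}

The fixed-point index is the standard certificate of robustness in game theory: a component of equilibria with non-zero index survives all small changes of the payoffs (cf. \citet{R1994}). For continuous maps in dimension two or more, the index is well understood. An isolated fixed point can have any index, and it can be perturbed away exactly when its index is zero. Moreover, a component can be broken into isolated fixed points with any indices that have the correct sum (cf. \citet{O1953}). Games generate far fewer maps, so each of these three facts raises a question about equilibria.

The first question is which indices occur. \citet{GSS2004} obtained every integer as the index of a component of a two-player game. \citet[Section 4]{D2003} observed that her universality theorem, applied to $z\mapsto z^q$, gives isolated completely mixed equilibria of arbitrary degree. The main theorem of \citet{P2026} states that every integer $q$ is the index of such an equilibrium of a three-player game. Its proof uses Datta's encoding, which takes a number of strategies of order $q^2$. These results leave open which indices occur in games of a given size.

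Our main result (Theorem \ref{range}) settles this to leading order in the exponent. An index cannot exceed in absolute value the maximal number $M$ of regular completely mixed equilibria, which was computed by \citet{MM1997}. We show that all integers up to $M$, apart from an explicit loss factor, are indices. For $N\geq3$ players with $k+1$ strategies each, the largest index and the smallest missing positive index are both
\[
(N-1)^{(1+o(1))Nk}\qquad\text{as } Nk\to\infty ,
\]
whether it is $N$ or $k$ that grows (Corollary \ref{cubic}). Thus three players need $(1+o(1))\log_8|q|$ strategies each to produce the index $q$, and this many suffice.

The second question is whether a non-zero index is necessary for payoff-robustness. For components it is not (cf. \citet{HH2002}). For an isolated completely mixed equilibrium, \citet{P2026} proved that it is necessary when the Jacobian of the indifference equations has corank at most one. He asked whether a payoff-robust completely mixed equilibrium of index zero exists. Theorem \ref{robust} gives one, in a $5\times5\times5$ game.

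The third question concerns O'Neill's theorem. \citet{GLP2025} proved a version for games, using duplicate strategies, in which the prescribed indices must be $\pm1$. \citet{P2026} suggested that other indices might be possible. Theorem \ref{oneill} shows that all integers are allowed if there are at least three players.

Section \ref{prelim} collects the tools. Section \ref{main} proves the results on robustness and on the range of the index. Section \ref{ext} contains the extension of O'Neill's theorem, and Section \ref{final} lists what remains open.

\subsection{A motivating example}\label{example}
Take three players with five strategies each. The deviation of a player's mixed strategy from the uniform one is a point of $\R^4=\C^2$. Write $(z,z_2)$, $(w,w_2)$ and $(z_1,w_1)$ for the deviations of players 1, 2 and 3. For $\eta>0$, let $G^\eta$ be a game in which the four payoff differences of player $n$ are the real and imaginary parts of $p_n$, where
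\begin{equation}\label{system}
\begin{aligned}
p_1&=(w_1-w,\ \ w_2-ww_1),\\
p_2&=(z_1-z,\ \ z_2-zz_1),\\
p_3&=(zw+\eta(\bar z_2+\bar w_2),\ \ z\bar w).
\end{aligned}
\end{equation}
Such a game exists because $p_n$ is affine in each opponent's variables and does not involve those of player $n$. Solving $p_1=p_2=0$ reduces the system to
\begin{equation}\label{Feta}
F_\eta(z,w)=\big(zw+\eta(\bar z^2+\bar w^2),\ z\bar w\big).
\end{equation}
The only zero of $F_\eta$ is the origin, so the uniform profile is the only completely mixed equilibrium. Exchanging $z$ and $w$ preserves the orientation of $\R^4$. Its effect on $F_\eta$ is to conjugate the second coordinate, which reverses orientation. Hence the local degree equals its own negative, and the index is $0$.

One would expect some payoff perturbation to destroy this equilibrium. We shall see that none does when $\eta$ is small. The idea is that the planes $z=0$ and $w=0$ carry opposite contributions to the degree, and a smooth perturbation cannot make them cancel.

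\section{Preliminaries}\label{prelim}

\subsection{Algebraic Preliminaries}
A game has \emph{format} $\k=(k_1,\dots,k_N)$, $k_n\geq1$, if the strategy set $S_n=\{s_n^0,\dots,s_n^{k_n}\}$ of player $n$ has $k_n+1$ elements. We put $\kappa=\sum_nk_n$, and write $G_n$ for the payoff functions and $\S=\prod_n\S_n$ for the set of mixed profiles.

A \emph{system of format $\k$} is a map $p=(p_1,\dots,p_N)$ from $\prod_n\R^{k_n}$ to itself such that $p_n$ is independent of $x_n$ and affine in each $x_j$. We say that player $n$ \emph{owns} the coordinates of $x_n$ and the equations $p_n=0$. Given a completely mixed profile $\s^*$ of a game, the payoff differences
\begin{equation}\label{indiff}
p_{n,i}=G_n(s_n^0,\s_{-n})-G_n(s_n^i,\s_{-n}),\qquad i=1,\dots,k_n,
\end{equation}
form such a system in the variables $x_{n,i}=\s_n(s_n^i)-\s_n^*(s_n^i)$. Every system arises this way: put $G_n(s_n^0,\cdot)=0$, and let $G_n(s_n^i,\cdot)$ be the values of $-p_{n,i}$ at the pure profiles (cf. \citet[Lemma 4]{D2003}).

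Let $M(\k)$ be the coefficient of $\prod_nh_n^{k_n}$ in $\prod_n\big(\sum_{j\neq n}h_j\big)^{k_n}$. By the multihomogeneous B\'ezout theorem, a system of format $\k$ has at most $M(\k)$ regular zeros, and \citet{MM1997} showed that this bound is attained. Call $a=(a_{nj})$ a \emph{type matrix} if it has non-negative integer entries and zero diagonal, and its $n$-th row and $n$-th column both sum to $k_n$ for every $n$. Then
\begin{equation}\label{M}
M(\k)=\sum_a\prod_n\binom{k_n}{a_{n1},\dots,a_{nN}}\leq\min\Big\{(N-1)^\kappa,\ \frac{\kappa!}{\prod_nk_n!}\Big\},
\end{equation}
where the sum is over type matrices.

Our constructions use the factorization of a polynomial. Let $b=(b_1,\dots,b_r)$ be positive integers with sum $m$, and let
\[
f_j(T)=T^{b_j}+x_{j,1}T^{b_j-1}+\dots+x_{j,b_j}.
\]
For each $m$, fix real numbers $\rho_1<\dots<\rho_m$ that are algebraically independent over $\mathbb Q$. The \emph{block} of shape $b$ and size $m$ consists of the $m$ equations obtained by comparing coefficients in
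\begin{equation}\label{block}
f_1(T)\cdots f_r(T)=(T-\rho_1t)\cdots(T-\rho_mt).
\end{equation}
They are weighted homogeneous if $x_{j,i}$ has weight $i$ and the parameter $t$ has weight $1$. For $t=0$ the only solution is $x=0$. For $t=1$ the solutions correspond to the words $\omega\in\{1,\dots,r\}^m$ with $b_j$ letters equal to $j$, where $\omega_i=j$ means $f_j(\rho_i)=0$. The linear form $\sum_jjx_{j,1}=-\sum_i\omega_i\rho_i$ separates these solutions.

The map from the roots of a monic polynomial to its coefficients has the Vandermonde determinant as its Jacobian, up to a fixed sign. By the chain rule, the Jacobian determinant of the block at $\omega$ is $\pm\prod_{\omega_i<\omega_{i'}}(\rho_i-\rho_{i'})$, where the sign depends only on $b$. So every solution is regular and, up to a factor depending only on $b$, the sign of its Jacobian is
\begin{equation}\label{sign}
(-1)^{\#\{(i,i')\,:\ i>i',\ \omega_i<\omega_{i'}\}}.
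\end{equation}

\subsection{Topological Preliminaries for Finite Games}
We refer to \citet{M2018} for degree and index theory. The index of an equilibrium component can be computed from any Nash map, or from any continuous function whose graph is close enough to that of the best-reply correspondence. An equilibrium is \emph{payoff-robust} if each of its neighborhoods contains an equilibrium of every game with sufficiently close payoffs. It is \emph{quasi-strict} if every pure best reply is used. We need two standard facts.

\smallskip
\noindent(I) \emph{The index of an isolated quasi-strict equilibrium is the local degree of its indifference map}, that is, of the map \eqref{indiff} for the game restricted to the supports. For completely mixed equilibria see \citet[Section 3]{P2026}. In general, consider the Nash map of \citet{GPS1993}, which adds the payoff vectors to $\s$ and projects onto $\S$. Near the equilibrium it takes values in the face spanned by the supports. On that face its displacement is minus the gradient of each player's payoff in her own strategy, and \eqref{indiff} is this vector written in coordinates. The degree does not depend on the affine coordinates used for each player, since a change of variables by a matrix $A$ multiplies the gradient by $A^{\top}$.

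\smallskip
\noindent(II) \emph{Regular equations can be eliminated.} Let $(A(x,y),B(x,y))$ be a smooth square system vanishing at the origin, with $D_yB(0)$ invertible, and let $y=Y(x)$ solve $B=0$. The origin is an isolated zero of $(A,B)$ if and only if it is one of $A(x,Y(x))$. The two local degrees differ by the factor $\sgn\det D_yB(0)$.

\smallskip
The next proposition turns many real solutions with the same Jacobian sign into one zero of large degree. The idea of singling out such solutions by one extra equation goes back to \citet{K1979}, who used it to show that the Petrovskii--Oleinik bounds for polynomial vector fields are sharp.

\begin{proposition}\label{threshold}
Let $E:\R^m\times\R\to\R^m$ and $u:\R^m\times\R\to\R$ be polynomial. Suppose that $u$ and each $E_i$ are weighted homogeneous for positive integer weights, where the last variable $t$ has weight $1$ and $u$ has degree $d\geq1$. Suppose that $E(x,0)=0$ only for $x=0$, that the zero set $Z$ of $E(\cdot,1)$ is finite and consists of regular zeros, and that $u(\cdot,1)$ is injective on $Z$. Assume that, for some interval, exactly $B$ points of $Z$ have $u(x,1)$ in the interval, and that they all have the same Jacobian sign. Then for each integer $q$ with $|q|\leq B$ there are $e\in\{0,1\}$ and $\theta\in\R$ such that
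\[
(E,h),\qquad h=t^e(u-\theta t^d+t^{d+1}),
\]
has an isolated zero of degree $q$ or $-q$ at the origin.
\end{proposition}

\begin{proof}
Let $\alpha_j$ be the weight of $x_j$, let $\Delta=\sum_i\deg E_i-\sum_j\alpha_j$, and let $\epsilon(x)$ be the Jacobian sign at $x\in Z$. Choose $e$ so that $\Delta+e+d$ is odd. Apart from the origin, the zero set of $E$ is the disjoint union of the curves $\gamma_x(t)=((t^{\alpha_j}x_j)_j,t)$, $t\neq0$, $x\in Z$. On $\gamma_x$ we have
\[
h=t^{e+d}(u(x,1)-\theta+t),
\]
so the origin is an isolated zero of $(E,h)$. The Jacobian determinant of $(E,h)$ at $\gamma_x(t)$ is $t^\Delta\det D_xE(x,1)\,(h\circ\gamma_x)'(t)$.

For small $\d>0$, twice the degree is the signed number of points near the origin with $E=0$ and $|h|=\d$. There is one such point on each half of each curve. If $ct^\ell$ is the lowest term of $h\circ\gamma_x$, the two points have signs $\epsilon(x)\sgn c$ and $(-1)^{\Delta+\ell-1}\epsilon(x)\sgn c$. These agree if $u(x,1)\neq\theta$, and they cancel otherwise. With $\sgn0=0$, the degree is therefore
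\[
D(\theta)=\sum_{x\in Z}\epsilon(x)\sgn(u(x,1)-\theta).
\]
As $\theta$ increases, $D$ moves in steps of size one from some integer to its negative, so it takes the value $0$. Across the given $B$ points it changes by $2B$, so $|D|\geq B$ somewhere. Hence $|D|$ takes all the values $0,1,\dots,B$.
\end{proof}

\section{Index and Robustness}\label{main}

We begin with the game of Subsection \ref{example}.

\begin{theorem}\label{robust}
For all sufficiently small $\eta>0$, the unique completely mixed equilibrium of $G^\eta$ has index $0$ and is payoff-robust.
\end{theorem}

\begin{proof}
The index was computed in Subsection \ref{example}, using (I) and (II). Robustness rests on the following lemma, in which $D_\lambda=\{(z,w)\in\C^2:|z|,|w|\leq\lambda\}$.

\begin{lemma}\label{C2}
For all sufficiently small $\eta>0$, every $C^2$ map $F:D_2\to\C^2$ with $\|F-F_\eta\|_{C^2}\leq\eta^2$ has a zero.
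\end{lemma}

\begin{proof}[Proof of the Lemma]
Suppose there are maps $F=(F_1,F_2)$ without zeros along a sequence $\eta\to0$. All limits are taken along this sequence, and implied constants are absolute.

\emph{Step 1: rescaling.} For $F_\eta$, the pair of Wirtinger derivatives $(\partial F_1/\partial w,\partial F_1/\partial z)$ is the identity map $(z,w)$. For $F$ it is within $O(\eta^2)$ of the identity, so by Brouwer's theorem it vanishes at a point of norm $O(\eta^2)$. Translate this point to the origin. We still have $\|F-F_\eta\|_{C^2}=O(\eta^2)$ on $D_{3/2}$. Write $F=(zw,z\bar w)+R$. The second derivatives of $R$ are $O(\eta)$, and its first-order Taylor polynomial at $0$ has the form
\[
(a\bar z+a'\bar w+c,\ \ bz+d\bar z+b'\bar w+d'w+c').
\]
Let $r$ be the largest of $|a|,|a'|,|b|,|b'|,|d|,|d'|,|c|^{1/2},|c'|^{1/2}$. Then $r\to0$, and $r>0$ because $F(0)\neq0$. Along a subsequence, the maps $r^{-2}F(rz,rw)$ converge in $C^2$ on compact sets to a map $P$. Reusing the letters for the limiting coefficients, which are not all zero,
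\[
P=(zw+a\bar z+a'\bar w+c,\ \ z\bar w+bz+d\bar z+b'\bar w+d'w+c').
\]
Exchanging $z$ with $w$ and conjugating the second coordinate preserves $F_\eta$ and our normalization, and it replaces $(a,b,d)$ by $(a',\bar b',\bar d')$. We may therefore assume that one of the following holds:
\begin{enumerate}
\item[(i)] $(a,b,d)\neq0$;
\item[(ii)] all six linear coefficients vanish and $(c,c')\neq0$.
\end{enumerate}

\emph{Step 2: a winding number.} For $r\leq|z|\leq1$ and $|w|\leq|z|$ we have
\[
R_2=O(r|z|+\eta|z|^2),\qquad DR_2=O(r+\eta|z|).
\]
So there is a constant $K$ such that, for $Kr\leq|z|\leq1$ and small $\eta$, the map $w\mapsto-\overline{R_2(z,w)}/\bar z$ is a $\frac12$-contraction of the disc $|w|\leq|z|$ into its interior. Its fixed point $w(z)$ is the unique solution of $F_2(z,w)=0$ in this disc, and it is $C^2$ in $z$. The function $\phi(z)=F_1(z,w(z))$ has no zero on the annulus $Kr\leq|z|\leq1$, since $F$ has none.

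On the circle $|z|=1$ we have $R_2=O(\eta^2)$, hence $w(z)=O(\eta^2)$ and $\phi(z)=\eta\bar z^2+O(\eta^2)$. Thus $\phi$ has winding number $-2$ on every circle $|z|=\text{const}$ of the annulus.

Define $w_P$ and $\phi_P$ from $P$ in the same way, for $|z|\geq K$. Fix $\Lambda>K$. By the implicit function theorem, the loops $\theta\mapsto r^{-2}\phi(\Lambda re^{i\theta})$ converge in $C^2$ to $\phi_P(\Lambda e^{i\theta})$. Therefore $e^{-i\theta}\phi_P(\Lambda e^{i\theta})$ is a $C^2$-limit of nowhere-zero loops with winding number $-3$.

\emph{Step 3: the contradiction.} At $z=\Lambda e^{i\theta}$, the equation $P_2=0$ reads
\[
\bar w+\Lambda^{-1}e^{-i\theta}(b'\bar w+d'w+c')=-b-de^{-2i\theta}.
\]
So $w_P(\Lambda e^{i\theta})\to-\bar b-\bar de^{2i\theta}$ in $C^2$ as $\Lambda\to\infty$. In case (i) it follows that $\Lambda^{-1}e^{-i\theta}\phi_P(\Lambda e^{i\theta})$ converges in $C^2$ to
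\[
\gamma(\theta)=ae^{-2i\theta}-\bar b-\bar de^{2i\theta}.
\]
In case (ii) we have $w_P=-\bar c'/\bar z$, and $e^{-i\theta}\phi_P(\Lambda e^{i\theta})$ equals
\[
\gamma(\theta)=ce^{-i\theta}-\bar c'e^{i\theta}.
\]
In both cases $\gamma$ is not identically zero, and it is a $C^2$-limit of nowhere-zero loops with winding number $-3$.

The real or the imaginary part of $\gamma$ is a non-zero function of the form $A+B\cos(j\theta-\theta_0)$ with $j\in\{1,2\}$. Such a function has at most four zeros on the circle, counted with multiplicity, and each has multiplicity at most two. By Rolle's theorem, every function sufficiently $C^2$-close to it has at most four zeros. But the real and imaginary parts of a loop with winding number $-3$ each vanish at least six times.
\end{proof}

Fix $\eta$ as in the lemma, and let $\tilde p$ be the system of a game $\tilde G$ near $G^\eta$. The Jacobian of $(p_1,p_2)$ with respect to $(z_1,z_2,w_1,w_2)$ is invertible at the origin. So near the origin, the equations $\tilde p_1=\tilde p_2=0$ determine these four variables as smooth functions of $(z,w)$ and the payoffs. Substituting them in $\tilde p_3$ gives a map $\tilde F(z,w)$.

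Fix a small $\d>0$. As $\tilde G\to G^\eta$, we have $\tilde F\to F_\eta$ in $C^2(D_{2\d})$. Since $F_\eta$ is homogeneous of degree two, $\d^{-2}\tilde F(\d z,\d w)\to F_\eta$ in $C^2(D_2)$. By the lemma, $\tilde F$ has a zero in $D_{2\d}$ once $\tilde G$ is close enough to $G^\eta$. This zero gives a completely mixed equilibrium of $\tilde G$ within $O(\d)$ of the uniform profile.
\end{proof}

\begin{remark}
\citet{CL2017} ask whether an isolated zero of a smooth map can always be removed instantly by a smooth homotopy when there is no topological obstruction. Lemma \ref{C2} and the last rescaling show that the answer is negative, already for a quadratic map of $\R^4$.
\end{remark}

We now turn to the main result. For a format with $N\geq3$, put
\[
\Theta(\k)=\min\{N^3\kappa^{2/3}\log\kappa,\ \ \kappa\log\log N\}.
\]

\begin{theorem}\label{range}
There is an absolute constant $C$ such that the following statements hold for every format $\k$ with $N\geq3$:
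\begin{enumerate}
\item[(a)] The index $q$ of an isolated completely mixed equilibrium of a game of format $\k$ satisfies $|q|\leq M(\k)$;
\item[(b)] If $M(\k)e^{-C\Theta(\k)}\geq1$, then every integer $q$ with $|q|\leq M(\k)e^{-C\Theta(\k)}$ is the index of an isolated completely mixed equilibrium of a game of format $\k$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), let $p$ be the indifference map and $c$ a small regular value of it. Then $p-c$ is a system of format $\k$, and by (I) it has at least $|q|$ regular zeros.

For (b), we fill most of the system with blocks. The remaining variables compute a statistic that reveals the Jacobian sign, and we then apply Proposition \ref{threshold}. We first describe what can be computed within a given format.

Fix a type matrix $a$. Pair the $\kappa$ equations with the $\kappa$ variables so that $a_{nj}$ equations of player $n$ are paired with variables of player $j$. Call each pair a \emph{slot}. A \emph{group} is a set of slots in which no player owns both an equation and a variable. An equation of a group may be any polynomial in the variables of the group that is affine in the variables of each player. In particular, a block of size $m$ can be placed on $m$ slots of a group, provided that the coefficients of each $f_j$ belong to one player, with different players for different $j$, and that $t,t^2,\dots,t^m$ are available among the variables of the group.

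A \emph{register} is a pair of slots of a group whose variables $y,y'$ have different owners. It \emph{stores} a quantity $\varphi$ by the equations $y-\varphi=0$ and $y'-\varphi=0$. A register can store any sum of terms of the following kinds:
\begin{enumerate}
\item a polynomial in the block variables of its group that is affine in the variables of each player;
\item a multiple of a product of two values, possibly equal, stored earlier in its group (use copies with different owners);
\item a multiple of a value stored earlier in any group (use a copy that does not belong to the owner of the equation).
\end{enumerate}

\begin{lemma}\label{assembly}
Consider a non-empty family of disjoint groups. Suppose that each group $g$ contains blocks of size $m_g$, and let $Z_g$ be the set of joint solutions of these blocks at $t=1$. Let $U_g$ be a weighted homogeneous polynomial of degree $d_g\geq1$ in their variables. Suppose that $U_g$ can be stored using $r_g$ registers, that it takes at most $V_g$ values on $Z_g$, and that its value determines the product of the Jacobian signs of the blocks. Put $d=\max_gd_g$. If each group contains, besides its blocks, at least
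\[
r_g+m_g+4\log_2d+5
\]
disjoint registers, then every integer $q$ with $|q|\leq\prod_g|Z_g|/V_g$ is the index of an isolated completely mixed equilibrium of a game of format $\k$.
\end{lemma}

\begin{proof}[Proof of the Lemma]
Let $E$ be the system of all the blocks, with a common parameter $t$, so that $Z=\prod_gZ_g$. Choose constants $c_g$ such that, on $Z$, the value of $\sum_gc_gU_g$ determines every $U_g$. Some value of this sum is taken at $B\geq\prod_g|Z_g|/V_g$ points, and these points have the same Jacobian sign. Choose linear forms $\lambda_g$ in the weight-one block variables of $g$ such that $\sum_g\lambda_g$ is injective on $Z$. For small $\eta>0$, the polynomial
\[
u=\sum_gu_g,\qquad u_g=c_gt^{d-d_g}U_g+\eta t^{d-1}\lambda_g,
\]
satisfies the hypotheses of Proposition \ref{threshold}. Let $e$ and $\theta$ be given by that proposition.

We now write $(E,h)$ as a system of format $\k$. In the first group, take a register, call its variables $t,t'$, impose $t'-t=0$, and keep its second equation in reserve. Every other group copies $t$ into a register. Each group then stores
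\begin{itemize}
\item $t^2,\dots,t^{m_g}$, in $m_g-1$ registers;
\item $t^{d-d_g}$ and $t^{d-1}$ (when the exponents are positive), by repeated squaring, in at most $4\log_2d$ registers;
\item $U_g$, $\lambda_g$ and $u_g$, in $r_g+2$ registers.
\end{itemize}
With three more registers, the first group stores $t^d$, $u$ and $v=u-\theta t^d+t\cdot t^d$. The reserved equation is $t^ev=0$. In each unused slot, the equation sets the variable equal to zero.

The register equations are triangular with unit diagonal. By (II), the system has an isolated zero of degree $\pm q$ at the origin. Multiplying one equation by $-1$ if necessary, we obtain degree $q$, and (I) applies.
\end{proof}

We apply the lemma in two ways, one for each term in $\Theta(\k)$. In each case we show that $\prod_g|Z_g|/V_g$ is at least $M(\k)e^{-O(\cdot)}$, with that term in the exponent and an absolute implied constant. If the family of groups turns out to be empty, the product is $1$. The estimate then shows that the corresponding claim is vacuous for large $C$.

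\emph{First construction.} There are at most $(\kappa+1)^{N^2}$ type matrices. Let $a$ be one that gives the largest term in \eqref{M}. For each $n$, the slots containing the equations of player $n$ form a group. Put
\[
L=\lceil\kappa^{2/3}\rceil,\qquad b_{nj}=\max\{0,\lfloor a_{nj}/L\rfloor-4N\},\qquad m_n=\sum_jb_{nj}\leq\kappa^{1/3}.
\]
Keep group $n$ if at least two of the $b_{nj}$ are positive. In it, place $L$ blocks whose shape consists of the positive $b_{nj}$, the factor of degree $b_{nj}$ belonging to player $j$. At least $4NL$ registers remain.

The sum of the roots of a factor $f_j$ is $\pi_1(f_j)=-x_{j,1}$. The sum of their squares is $\pi_2(f_j)=\pi_1(f_j)^2-2x_{j,2}$, where $x_{j,2}=0$ if $f_j$ is linear. Define
\[
U_n=\sum_{\text{blocks}}\ \sum_{j<j'}\pi_1(f_j)\,\pi_2(f_{j'}).
\]
This polynomial has weighted degree $3$ and can be stored in $2NL+1$ registers. Since $m_n\leq L$ and $N,L\geq3$, the lemma requires at most $2NL+L+13\leq4NL$ registers. On $Z_n$,
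\[
U_n=\sum_{i\neq i'}\nu_{ii'}\,\rho_i\rho_{i'}^2,
\]
where $\nu_{ii'}$ is the number of blocks whose word has $\omega_i<\omega_{i'}$. By algebraic independence, $U_n$ determines all the $\nu_{ii'}$. By \eqref{sign}, it therefore determines the product of the Jacobian signs. It takes at most $V_n=(L+1)^{m_n^2}\leq(L+1)^L$ values.

It remains to count. Write $a_n$ and $b_n$ for the $n$-th rows. We have $0\leq a_{nj}-Lb_{nj}\leq(4N+1)L$, and lowering one entry of a multinomial coefficient by one divides it by at most $\kappa$. Hence
\[
\binom{k_n}{a_n}\leq\kappa^{N(4N+1)L}\binom{Lm_n}{Lb_n}.
\]
Also
\[
\binom{Lm_n}{Lb_n}\leq\prod_{j:\,b_{nj}>0}\Big(\frac{m_n}{b_{nj}}\Big)^{Lb_{nj}}\leq(m_n+1)^{NL}\binom{m_n}{b_n}^L.
\]
The last step holds because $b_n$ is the most likely of the at most $(m_n+1)^N$ outcomes of the multinomial distribution with mean $b_n$. The final factor is $|Z_n|$ if group $n$ is kept, and $1$ otherwise. Multiplying over $n$ gives
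\[
\prod_{n\text{ kept}}|Z_n|/V_n\geq M(\k)\exp\big(-O(N^3\kappa^{2/3}\log\kappa)\big).
\]

\emph{Second construction.} Let $\ell=\lceil\log_2N\rceil$. Since $M(\k)\leq N^\kappa$, by enlarging $C$ we may assume that $\ell>32$. Take any type matrix, and number the players so that $k_1\geq\dots\geq k_N$. The $i$-th \emph{layer} consists of the slots containing the $i$-th variable of some player. Its size is $N_i=\#\{n:k_n\geq i\}$, and $\prod_iN_i!=\prod_nn^{k_n}$. By \eqref{M} and the multinomial expansion of $(\sum_n1/n)^\kappa$,
\[
M(\k)\leq\frac{\kappa!}{\prod_nk_n!}\leq(1+\log N)^\kappa\prod_iN_i!\,.
\]
Within a layer, draw an arrow from one slot to another if the owner of the equation of the first owns the variable of the second. There are no loops, and at most one arrow leaves each slot. So every subgraph has a vertex of degree at most two, and the graph can be properly colored with three colors. Each color class $g$ is a group whose variables have distinct owners. Since $N_i!$ is at most $3^{N_i}$ times the product of the three factorials $|g|!$,
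\begin{equation}\label{layers}
M(\k)\leq(3+3\log N)^\kappa\prod_g|g|!\,.
\end{equation}

Discard the groups with $|g|<\ell^2$. For these, $|g|!\leq\ell^{2|g|}$. In any other group put $m=\lfloor|g|/\ell\rfloor\geq\ell$, and place $L=\ell-32$ blocks of shape $(1,\dots,1)$ and size $m$. At least $16m$ registers remain. Define
\[
U_g=\prod_{\text{blocks}}\ \prod_{j<j'}(x_{j,1}-x_{j',1}).
\]
Up to a fixed sign this is the Jacobian determinant of the blocks, and it takes $V_g=2$ values on $Z_g$. Its degree is at most $N^2$.

Sort the factors of $U_g$ into $m$ classes according to $j+j'$ modulo $m$. Within a class, taken over all blocks at once, each variable occurs at most once. So the product of a class can be stored in one register, and $U_g$ in $2m$ registers. The lemma requires at most $3m+8\ell+5\leq16m$ registers.

Here $|Z_g|=(m!)^L$. We have $|g|-Lm\leq33|g|/\ell$, $|g|\leq N\leq2^\ell$ and $|g|\leq2\ell m$. Therefore
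\[
|g|!\leq|g|^{|g|}\leq2^{33|g|}(2\ell m)^{Lm}\leq2^{33|g|}(2e\ell)^{|g|}\,|Z_g|.
\]
Together with \eqref{layers}, this gives
\[
\prod_{g\text{ kept}}|Z_g|/V_g\geq M(\k)\exp\big(-O(\kappa\log\log N)\big),
\]
which completes the proof of (b).
\end{proof}

\begin{corollary}\label{cubic}
Consider the indices of isolated completely mixed equilibria of games with $N\geq3$ players and $k+1$ strategies each. They are at most $(N-1)^{Nk}$ in absolute value. For each $\e>0$, if $Nk$ is large enough, they include every integer $q$ with $|q|\leq(N-1)^{(1-\e)Nk}$. In particular, as $|q|\to\infty$:
\begin{enumerate}
\item[(a)] for fixed $N$, the least $k$ for which $q$ occurs is
\[
\frac{\log|q|}{N\log(N-1)}+O_N\big((\log|q|)^{2/3}\log\log|q|\big);
\]
\item[(b)] with two strategies per player, the least number of players for which $q$ occurs is $(1+o(1))\log|q|/\log\log|q|$.
\end{enumerate}
\end{corollary}

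\begin{proof}
The upper bound follows from \eqref{M}. The number $(k!)^NM(\k)$ counts the pairings of equations with variables of other players. It is the permanent of a $\kappa\times\kappa$ zero-one matrix with all row and column sums equal to $(N-1)k$. The permanent of a doubly stochastic $\kappa\times\kappa$ matrix is at least $\kappa!/\kappa^\kappa\geq e^{-\kappa}$ (cf. \citet{E1981}). Using $k!\leq e\sqrt k(k/e)^k$, we get
\[
M(\k)\geq(N-1)^{Nk}(e\sqrt k)^{-N}.
\]
Both $N\log(e\sqrt k)$ and $\Theta(\k)$ are $o(\kappa\log(N-1))$ as $\kappa=Nk\to\infty$. For $\Theta(\k)$, use its first term when $N\leq\kappa^{1/10}$ and its second term otherwise. Theorem \ref{range} now gives the main assertion. Statements (a) and (b) follow by inverting the bounds, using $\Theta(\k)=O_N(k^{2/3}\log(2k))$ for (a).
\end{proof}

\section{Extensions}\label{ext}

We now show that arbitrary indices also appear in small perturbations of any given game. A \emph{duplicate} is a new pure strategy that acts as a given mixed strategy of the same player. A mixed profile of a game with duplicates \emph{projects} to a profile of the original game. An \emph{$\e$-perturbation} changes each payoff by at most $\e$.

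\begin{theorem}\label{oneill}
Let $G$ be a game with $N\geq3$ players, whose equilibrium components $C_i$ have indices $c_i$. For each $\e>0$ there are disjoint neighborhoods $V_i$ of the $C_i$ in $\S$ with the following property. Let $\s^j$ be finitely many distinct completely mixed profiles in $\bigcup_iV_i$, and let $q_j$ be integers with $\sum_{\s^j\in V_i}q_j=c_i$ for each $i$. Then some $\e$-perturbation of a game obtained from $G$ by adding duplicates has exactly one equilibrium projecting to each $\s^j$, this equilibrium has index $q_j$, and there are no other equilibria.
\end{theorem}

The case $q_j=\pm1$, which also holds for two players, is the main theorem of \citet{GLP2025}. Like their proof and that of \citet{GW2005}, ours modifies an approximate best-reply function by Hopf's theorem and then adds a fine set of duplicates. What is needed in addition is exact control of the indifference equations near each $\s^j$. We obtain it by letting the players evaluate polynomials, with a device familiar from \citet{DGP2009} and \citet{VV2016}.

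Let $u=(u_{n,s})_{n,\,s\in S_n}$ be a continuous function of the mixed profile, where $u_{n,s}$ may depend on player $n$'s own strategy. Call $\s$ a \emph{solution} of $u$ if each $\s_n$ is supported on the maximizers of $s\mapsto u_{n,s}(\s)$. Quasi-strictness and the indifference map are defined as before, with $u_{n,s}(\s)$ in place of the payoff to $s$. The \emph{degree} of an isolated quasi-strict solution is the local degree of its indifference map.

\begin{proposition}\label{simulate}
Let $H$ be a game with $N\geq3$ players, and let $u_{n,s}(\s)=H_n(s,\s_{-n})+g_{n,s}(\s)$, where the $g_{n,s}$ are polynomials with $|g_{n,s}|<\e$ on $\S$. Suppose that $u$ has finitely many solutions $\s^j$, all quasi-strict, with degrees $q_j$. Then some $\e$-perturbation of a game obtained from $H$ by adding duplicates has exactly one equilibrium projecting to each $\s^j$, with index $q_j$, and no other equilibria.
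\end{proposition}

\begin{proof}
Let $\chi_j$ be a polynomial equal to $1$ at $\s^j$ and to $-1$ at the other solutions. Compute the $g_{n,s}$ and $\chi_j$ by a sequence of instructions $y:=\varphi_y$, where $\varphi_y$ depends on $\s$ and on earlier variables. Give each new variable $y$ an owner and a different player as its \emph{checker}, in such a way that $\varphi_y$ is affine in each player's variables and does not involve those of the checker. This is possible because a value can be copied from one player to another, and values held by two different players can be multiplied or combined affinely, with a third player as checker. Arrange that, for each $n$, opponents of $n$ own variables $y_{n,s}$ and $y_{n,j}$ that compute $g_{n,s}$ and $\chi_j$.

Let $y$ range over a compact interval whose interior contains all the values computed for $y$ on $\S$. For $y_{n,s}$, take this interval inside $(-\e,\e)$. Give the checker of $y$ a variable $y^*\in[-1,1]$. Player $n$ now chooses a point of a polytope $X_n$, the product of $\S_n$ and some intervals. Her payoff is
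\[
\Pi_n=H_n(\s)+\sum_s\s_n(s)y_{n,s}+\eta\sum_{y\text{ owned by }n}yy^*+\eta\sum_{y\text{ checked by }n}y^*(\varphi_y-y).
\]
It is affine in each player's choice, and $|\Pi_n-H_n|<\e$ for small $\eta>0$.

In any equilibrium, $y=\varphi_y$ and $y^*=0$ for all $y$. Indeed, by induction along the instructions, $\varphi_y$ lies in the interior of the interval of $y$. If $y<\varphi_y$, the checker chooses $y^*=1$, so the owner chooses the largest $y$, a contradiction. The case $y>\varphi_y$ is symmetric. Thus $y=\varphi_y$ is interior, which forces $y^*=0$. It follows that the equilibria are exactly the points $x^j$ obtained from the $\s^j$ by running the instructions and setting every $y^*=0$.

The best replies of player $n$ to $x^j$ form the face $X_n^j$ that contains $x_n^j$ in its relative interior. On the product of these faces, the coordinates of the indifference map for $y$ and $y^*$ are $-\eta y^*$ and $\eta(y-\varphi_y)$. Their Jacobian with respect to all the $y$ and $y^*$ is
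\[
\eta\begin{pmatrix}0&-I\\A&0\end{pmatrix},
\]
with $A$ triangular with unit diagonal. Its determinant is positive, so by (II) the local degree at $x^j$ is $q_j$.

To pass to a finite game, choose a simplex $\Delta_n^j\subset X_n^j$ of the same dimension as $X_n^j$, with $x_n^j$ in its relative interior. The pure strategies of player $n$ are the vertices of $X_n$ and, for each $j$, copies of the vertices of $\Delta_n^j$ labelled $j$. Each is a duplicate of its $\S_n$-coordinate. Her payoff is $\Pi_n$, plus a bonus $\eta'y_{n,j}$ when she plays a strategy labelled $j$. For small $\eta'>0$ this is an $\e$-perturbation.

Consider an equilibrium of this game, and let $x$ be its profile of barycenters. For small $\eta'$, compactness shows that $x$ is close to some $x^j$. Strategies outside $X_n^j$ then lose a fixed amount and are not used. So $x_n$ lies in the relative interior of $\Delta_n^j$. Moreover, $y_{n,j}>0>y_{n,j'}$ for $j'\neq j$. Player $n$ therefore uses only strategies labelled $j$, since otherwise she could keep $x_n$ unchanged and raise her bonus, and she uses all of them. Hence $\Pi_n(\cdot,x_{-n})$ is constant on $X_n^j$, and it is smaller at the other vertices of $X_n$. So $x$ is an equilibrium of $\Pi$, that is, $x=x^j$.

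Conversely, the barycentric coordinates of $x^j$ in $\prod_n\Delta_n^j$ form a quasi-strict equilibrium. The bonus cancels from its indifference map, so its index is $q_j$ by (I).
\end{proof}

\begin{proof}[Proof of Theorem \ref{oneill}]
It suffices to construct a $5\e$-perturbation. Identify the affine hull of each $\S_n$ isometrically with $\R^{k_n}$, and put $\beta_n(\s)=\max_sG_n(s,\s_{-n})$. Call a profile $\tau$ an \emph{$\e$-reply} to $\s$ if $G_n(\tau_n,\s_{-n})>\beta_n(\s)-\e$ for all $n$. Let $V_i$ be an open metric neighborhood of $C_i$ in $\S$. Take the $V_i$ so small that their closures are disjoint and each of their points is an $\e$-reply to itself. The sets $W_i=V_i\cap\operatorname{int}\S$ are connected.

Choose polynomial maps $P_j:\R^\kappa\to\R^\kappa$ whose only zero is the origin, with local degree $q_j$. For instance, take the product of an identity map with $z^{q_j}$, $\bar z^{|q_j|}$ or $x^2$, according as $q_j$ is positive, negative or zero. For some integer $\ell\geq1$, we have $|P_j(x)|\geq|x|^{2\ell}$ near $0$ for all $j$.

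\emph{Step 1: an approximate best reply.} Let $f^0:\S\to\operatorname{int}\S$ be a logit response function with high precision. Then $f^0(\s)$ is an $\e$-reply to $\s$, all fixed points of $f^0$ lie in $\bigcup_iW_i$, and their index in $W_i$ is $c_i$. Put $d^0(\s)=\s-f^0(\s)$. Choose compact connected $\kappa$-manifolds with boundary $K_i\subset W_i$ whose interiors contain these fixed points and the $\s^j$. Put $K=\bigcup_iK_i$.

Define $e=d^0/|d^0|$ outside the interior of $K$, and $e=P_j(\s-\s^j)/|P_j(\s-\s^j)|$ on small disjoint punctured closed balls around the $\s^j$. On the boundary of the remaining part of $K_i$, the degree of $e$ is $c_i-\sum_{\s^j\in V_i}q_j=0$. Hopf's theorem says that a degree-zero map from the boundary of a compact connected oriented $\kappa$-manifold to $S^{\kappa-1}$ extends to the manifold (cf. \citet[Ch.~5]{H1976}). So $e$ extends to a continuous unit vector field on $\S\setminus\{\s^j\}_j$.

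Take $\d>0$ smaller than the radii of these balls, with $|d^0|\geq\d$ outside the interior of $K$. Take it also so small that, in any ball of radius $2\d$ centered in $K$, all points are completely mixed profiles, they are $\e$-replies to one another, and the payoff to each pure strategy varies by at most $\e$. Choose a continuous $\lambda\geq\d$ on $\S$ with $\lambda=\d$ on $K$, $\lambda\leq|d^0|$ outside $K$, and $\lambda=|d^0|$ outside $\bigcup_iV_i$. Let $B_j$ be the closed ball of radius $\d/4$ around $\s^j$. Choose a continuous $\psi:\S\to\S$ that collapses each $B_j$ to $\s^j$, moves points by at most $\d/4$, and is the identity at distance at least $\d/2$ from the $\s^j$. Away from the $\s^j$, define
\[
f(\s)=\psi(\s)-\lambda(\s)e(\s).
\]
Then $|f(\s)-\s|\geq3\d/4$, and $f(\s)$ is an $\e$-reply to $\psi(\s)$. On $K$ this holds by the choice of $\d$. On $V_i\setminus K$, $f(\s)$ is a convex combination of $\s$ and $f^0(\s)$. Elsewhere $f=f^0$.

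\emph{Step 2: duplicates.} Take $h>0$ so small that $\sqrt Nh<3\d/4$ and that moving a strategy by at most $h$ changes payoffs by less than $\e$. Choose finite $h$-dense sets $T_n\subset\S_n$ containing $S_n$ and avoiding the points $\s_n^j$. Add the vertices of tiny full-dimensional regular simplices $D_n^j$ centered at the $\s_n^j$, using the same simplex when centers coincide. The vertices of $D_n^j$ are then exactly the points of $T_n$ nearest to $\s_n^j$. Let $H$ be the game obtained from $G$ with pure strategy sets $T_n$.

For small $\theta>0$, the set $O_j=\{\s\in B_j:|P_j(\s-\s^j)|\leq\theta\}$ lies in the interior of $B_j\cap\prod_nD_n^j$. On $O_j$, redefine
\[
f(\s)=\s^j-(\d/\theta)P_j(\s-\s^j).
\]
Now $f$ is continuous on $\S$, and $f(\s)$ is still an $\e$-reply to $\psi(\s)$. For $\tau\in T_n$, put
\[
u_{n,\tau}(\s)=\min\{G_n(\tau,\psi(\s)_{-n}),\ \beta_n(\psi(\s))-2\e\}-\tfrac\e2|\tau-f_n(\s)|^2.
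\]
This is within $4\e$ of $G_n(\tau,\s_{-n})$. The points of $T_n$ nearest to $f_n(\s)$ maximize both terms, so they are exactly the maximizers of $u_{n,\tau}(\s)$. We regard $u$ as a function of a mixed profile $\mu$ of $H$, through its projection $\s$.

Let $\mu$ be a solution of $u$. Then $|\s-f(\s)|\leq\sqrt Nh$, so $\s\in O_j$ for some $j$. Among distributions on $T_n$ with barycenter $\s_n$, the distribution $\mu_n$ minimizes the mean of $|\tau-f_n(\s)|^2$. It therefore also minimizes the mean of $|\tau-\s_n^j|^2$, since the two means differ by a constant. As $\s_n$ is interior to $D_n^j$, the support of $\mu_n$ must be the set of vertices of $D_n^j$. So $f_n(\s)$ is equidistant from these vertices, which gives $f(\s)=\s^j$ and hence $\s=\s^j$.

The solutions are thus the profiles $\mu^j$ that are uniform on the vertices of the $D_n^j$, and they are quasi-strict. For such a vertex $\tau$ and $\s$ near $\s^j$, the function $u_{n,\tau}(\s)$ equals a term independent of $\tau$ minus
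\[
(\e\d/\theta)\,(\tau-\s_n^j)\cdot P_{j,n}(\s-\s^j),
\]
where $P_{j,n}$ is the component of $P_j$ in $\R^{k_n}$. So in the coordinates $\s$, the indifference map is a positive multiple of $P_j(\s-\s^j)$, and $\mu^j$ has degree $q_j$.

\emph{Step 3: polynomial approximation.} Near each $\s^j$, the function $u$ is a polynomial in $\s$. Let $u^0$ be a polynomial map that agrees with $u$ through order $2\ell$ at every $\s^j$, and let $\Omega(\s)=\prod_j|\s-\s^j|^{2\ell}$. Then $(u-u^0)/\Omega$ extends continuously to $\S$. By the Weierstrass theorem, for each $\eta>0$ there is a polynomial map $\tilde u$ with $|\tilde u-u|\leq\eta\Omega$.

For small $\eta$, every solution of $\tilde u$ is close to some $\mu^j$, and by quasi-strictness it has the same support. On the corresponding face, near $\mu^j$, the two indifference maps differ by at most half the norm of that of $u$. Hence $\tilde u$ has the same solutions as $u$, all quasi-strict and with the same degrees. Also $|\tilde u_{n,\tau}(\s)-G_n(\tau,\s_{-n})|<5\e$. Proposition \ref{simulate}, applied to $H$ and $\tilde u$, finishes the proof.
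\end{proof}

\section{Final Remarks}\label{final}

Theorem \ref{range} does not give the exact set of indices in a given format. Its lower bound is vacuous for small formats, and for unbalanced ones in which $\log M(\k)$ is small compared with $\Theta(\k)$. The upper bound is not always attained: $M(1,1,1)=2$, whereas only $0$ and $\pm1$ occur in $2\times2\times2$ games (cf. \citet{P2026}). We do not know whether, for a fixed number of players with equally many strategies, the largest index is within a polynomial factor of $M(\k)$.

The Jacobian of the system \eqref{system} has corank four at the origin. Pahl's theorem shows that non-zero index and payoff-robustness are equivalent for isolated completely mixed equilibria of corank at most one, so coranks two and three remain undecided. Finally, Proposition \ref{simulate} uses the third player in an essential way, and our argument says nothing about indices other than $\pm1$ in O'Neill's theorem for two-player games.

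\renewcommand{\bibfont}{\small}
\end{document}
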